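\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{hyperref}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Analytic theory of spin-exchange recombination of three weakly interacting atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the state-to-state three-body recombination rates of ultracold bosonic alkali-metal atoms around the Feshbach resonances of a singlet molecular level. The formula holds to all orders in the interatomic potentials and becomes exact for weak hyperfine coupling. Its dependence on spin and magnetic field is explicit, and short-range three-body dynamics enters only through field-independent atom-dimer amplitudes. For $^7$Li, it gives a closed form for the spin-exchange pathway found numerically near 850~G and explains why this three-body process follows a two-body length. A sum rule shows that the two zero-crossings of the scattering length have complementary spin character. With two-body data alone, it bounds the ratio of their leading-order loss rates from below by about 150.
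\end{abstract}
\maketitle

\textit{Introduction}---Tuning the scattering length $a$ through zero removes the mean-field interaction of a Bose gas, but it does not remove three-body recombination (TBR). The remaining loss depends strongly on which zero-crossing is used. Shotan \textit{et al.} measured a large rate for $^7$Li at 850~G and could not resolve any at a lower-field crossing of the same spin state \cite{Shotan}. Their data follow the two-body length $L_e'=(a^3/3-R_ea^2/2)^{1/3}$, where $R_e$ is the effective range.

In rubidium, the product distribution of TBR can be understood with the third atom keeping its spin \cite{Wolf,Haze22}. Li, Secker, Mestrom and Kokkelmans showed that this fixed spectating spin (FSS) model \cite{Secker} fails for $^7$Li below about 860~G \cite{Li}. Their full multichannel spin (FMS) calculation traced the loss at 850~G to a channel in which the free atom changes its nuclear spin, and gave a rate two orders of magnitude lower at 578~G. They interpreted these results with a first-order overlap, which does not give the magnitude of the rates, and left open why $L_e'$ describes a three-body spin-exchange process. Later numerical work found further spin propensities \cite{Kraats,Hierarchy} and reached elastic three-body scattering \cite{Kersbergen1,Kersbergen2}. Product spins have also been steered experimentally with a Feshbach resonance \cite{Haze25}.

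Analytically, loss near a narrow resonance is known to proceed through collisions between atoms and virtual closed-channel dimers \cite{Yurovsky,Abeelen}. The closest result to ours is that of Pricoupenko and Petrov, who showed that the loss at a narrow zero-crossing is proportional to the two-body effective volume \cite{PP}. Their model has one atomic state and one structureless dimer, so it contains no spin exchange. Models with a second molecular or atomic channel have been used to study Efimov spectra \cite{Yudkin21,Yudkin23}.

In this Letter, we expand the FMS problem in the hyperfine constant while keeping all orders in the potentials. We combine the closed-channel mechanism with the idea, familiar from chemistry, that nuclear spins are spectators of a reaction \cite{Quack,Hu}. This gives the rate into each product channel, a two-body criterion for strong spin exchange, and a relation between different zero-crossings. The results are asymptotic and rest on effective-field-theory power counting. We do not compute the three-body constants that appear in them.

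\textit{Spin model}---We consider three bosonic atoms of mass $m$, electronic spin $1/2$ and nuclear spin $i$, with
\begin{align}
H={}&T+\sum_{c}\left(\gamma B\,s_{c,z}+\zeta\,\mathbf s_c\cdot\mathbf i_c\right)\nonumber\\
&+\sum_{b<c}\left[V^S(r_{bc})\mathcal P^S_{bc}+V^T(r_{bc})\mathcal P^T_{bc}\right].\label{H}
\end{align}
Here $\mathcal P^{S}$ and $\mathcal P^{T}$ project on the electronic singlet and triplet, and $\gamma\simeq2\mu_B$. The nuclear Zeeman term is absorbed in $\gamma$, since the total spin projection is conserved. Equation (\ref{H}) is the FMS model of Ref.~\cite{Li} without truncations. The atoms collide at zero energy, each in the state $|m_s=-1/2,m_i=\mu\rangle$ with $\mu>-i$. As in Ref.~\cite{Li}, a thermal gas decays as $\dot n=-K_3n^3/2$.

Our small parameter is $\eps=\zeta/E_{\rm vdW}>0$ at fixed potentials, with $E_{\rm vdW}=\hbar^2/mr_{\rm vdW}^2$. Error terms $O(\eps^k)$ may contain powers of $\ln\eps$. We make three assumptions.

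(i) The field brings an $s$-wave singlet level $\phi(r)$ close to the incoming threshold. Its nuclear-spin components then cause resonances at fields $B_j$, whose widths and spacings are of order $\eps^2$.

(ii) The ratios $(B-B_j)/\eps^2$ stay finite and nonzero as $\eps\to0$. This window contains the zero-crossings and excludes the unitary regime.

(iii) There are no further accidents. At $\zeta=0$ the two- and three-body threshold amplitudes are finite, $\phi$ is not orthogonal to the zero-energy triplet state, and no other product threshold coincides with the incoming one.

The nuclear state of this dimer is antisymmetric. We write $[\nu_1,\nu_2]=(|\nu_1\nu_2\rangle-|\nu_2\nu_1\rangle)/\sqrt2$. The hyperfine interaction couples the incoming pair directly only to $u=[\mu,\mu-1]$. In second order it mixes $u$ with the states $[\mu+k,\mu-1-k]$, $k\ge1$, in which neither nucleus has the incoming projection. The zero-energy pair state, normalized to $1-a/r$ in the open channel, thus contains a singlet part $\phi(r)|\chi\rangle$, where $\chi$ is a nuclear-spin vector of order $1/\eps$. To leading order \cite{sm},
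\begin{equation}
a(B)=a_{\rm bg}-\sum_j\frac{\alpha_j}{B-B_j},\qquad\alpha\equiv\sum_j\alpha_j,\label{aB}
\end{equation}
with $\alpha_j\ge0$. This function fixes the norm of $\chi$ and its weight $f$ outside $u$:
\begin{align}
L^3&\equiv\frac{\|\chi\|^2}{4\pi}=\frac{\hbar^2}{m\gamma}\frac{da}{dB},\label{L}\\
f&\equiv1-\frac{|\langle u|\chi\rangle|^2}{\|\chi\|^2}=1-\frac{(a-a_{\rm bg})^2}{\alpha\,da/dB}.\label{f}
\end{align}
Moreover, $L_e'=L[1+O(\eps)]$.

The weight $f$ measures what the FSS model misses. In that model an atom of the pair interacts with the third atom only if its partner is in the incoming spin state. The fraction $f$ of the dimer population therefore never feels the third atom.

\textit{State-to-state TBR rates}---At $\zeta=0$, a threshold collision between an atom and the dimer $\phi$ involves only positions and electronic spins. It has total electronic spin $S=1/2$, $M_S=-1/2$, and its dynamics does not depend on $B$. For each open rovibrational level $n$ it defines a direct amplitude $\lambda_n$ and an atom-exchange amplitude $x_n$. We use $n=0$ for $\phi$ itself and call the other levels deep. Bose symmetry turns these amplitudes into operators on the three nuclear spins,
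\begin{equation}
\hat t_n=\lambda_n+x_n(P_+-\eta_nP_-),\qquad\hat a\equiv\hat t_0.\label{tn}
\end{equation}
Here $P_\pm$ are the cyclic permutations. The sign is $\eta_n=-1$ for singlets of even and triplets of odd rotational quantum number $l$. For all other levels $\eta_n=+1$ and $\lambda_n=0$.

Our main result, derived in \cite{sm}, is the rate into a decay channel $d$ with molecular level $n$, spin state $\sigma_d$ and atom-molecule wave number $q_d$:
\begin{align}
K_3^d&=108\pi\frac{\hbar}{m}\,q_d\,|\langle\sigma_d|t_n\rangle|^2,\label{K}\\
|t_n\rangle&=\left[\hat t_n(1+i\hat q\hat a)^{-1}-2a\,\delta_{n0}\right]|\chi;\mu\rangle+O(\eps^0).\label{main}
\end{align}
In $|\chi;\mu\rangle$ the pair is in $\chi$ and the third nucleus has projection $\mu$. The electronic spins of the products remain coupled to $S=1/2$, $M_S=-1/2$. The operator $\hat q$ is diagonal in the nuclear projection $\nu$ of the free atom,
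\begin{equation}
\hbar q_\nu=\sqrt{2m\zeta(\nu-\mu)/3},\label{q}
\end{equation}
with $q_\nu$ positive imaginary for $\nu<\mu$. Because $\chi\sim1/\eps$, the relative error of Eq.~(\ref{main}) is $O(\eps)$ whenever the leading term is nonzero. One set of constants $\lambda_n,x_n$ serves for every field in the window and every incoming state $\mu$.

Equation (\ref{main}) implies the $M_S=-1/2$ propensity observed numerically in Ref.~\cite{Kraats}. It also fixes branching ratios (Table~\ref{tab1}). For every deep level other than an even-$l$ singlet, the free atom changes its spin state with probability at least $2/3$, whatever the potentials. The spectator rule of rubidium therefore cannot hold for these products at weak hyperfine coupling.

\begin{table}[b]
\caption{\label{tab1}Probability, as $\eps\to0$, that the free atom keeps its incoming spin state when a deep level $n$ is formed. Here $w_n=(1-f)|\lambda_n-x_n|^2+f|\lambda_n|^2$.}
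\renewcommand\arraystretch{2.1}
\begin{tabular}{ccc}
\hline\hline
Molecule & even $l$ & odd $l$\\
\hline
singlet & $\dfrac{w_n}{w_n+2f|x_n|^2}$ & $\dfrac{1-f}{3-f}$\\
triplet & $\dfrac13\,\dfrac{1-f}{3-f}$ & $\dfrac13\,\dfrac{w_n}{w_n+2f|x_n|^2}$\\[2mm]
\hline\hline
\end{tabular}
\end{table}

\textit{Strong spin-exchange TBR in $^7$Li}---We now take $i=3/2$ and $\mu=1/2$. The pair states are $u=[\frac12,-\frac12]$ and $v=[\frac32,-\frac32]$. Their two mixtures $|1\rangle$ and $|2\rangle$ cause the resonances at $B_1=845.5$~G and $B_2=894$~G. Decay channel A of Ref.~\cite{Li} is dimer $|2\rangle$ plus an atom with $\nu=1/2$. Decay channel B is the dimer $[-\frac32,\frac12]$ plus an atom with $\nu=3/2$.

Channel B is reached only from $v$, when the incoming atom replaces the atom with $\nu=3/2$. No nucleus is flipped in this last step. Equation (\ref{main}) gives
\begin{align}
K_3^{\rm B}&=432\pi^2\frac{\hbar}{m}\,q_{\rm B}|\tilde x|^2\,fL^3\,[1+O(\eps)],\label{KB}\\
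fL^3&=\frac{\hbar^2}{m\gamma}\frac{\alpha_1\alpha_2}{\alpha}\frac{(B_2-B_1)^2}{(B-B_1)^2(B-B_2)^2},\label{fL}
\end{align}
where $\hbar q_{\rm B}=\sqrt{2m\zeta/3}$ and
\begin{equation}
\tilde x=x_0\left[1+q_{\rm B}(\sqrt2\,x_0-i\lambda_0)+O(\eps)\right].\label{xt}
\end{equation}
The field dependence of the spin-exchange rate thus contains no three-body parameter. Its magnitude is set by the exact atom-exchange length $x_0$, which the overlap of Ref.~\cite{Li} replaces by its first-order value.

The amplitudes into A and B are both of order $1/\eps$, while $q_{\rm A}\sim\eps$ and $q_{\rm B}\sim\eps^{1/2}$. Generically, therefore, $K_3^{\rm B}/K_3^{\rm A}\sim\eps^{-1/2}$. Both channels obey the Wigner law, which favors the one that lies further below threshold. This accounts for the ordering that appeared counterintuitive in Ref.~\cite{Li}.

Summing over all products gives
\begin{equation}
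K_3=432\pi^2\frac{\hbar}{m}L^3\left[(1-f)\beta_u+f\beta_v\right]+O(\eps^{-1}),\label{Ktot}
\end{equation}
where $L^3\sim\eps^{-2}$. The lengths $\beta_u,\beta_v\ge0$ do not depend on the field, and channel B contributes $q_{\rm B}|\tilde x|^2$ to $\beta_v$. Permutation symmetry and flux conservation impose
\begin{equation}
\beta_v\ge\tfrac23\beta_u\qquad(\eps\to0).\label{bb}
\end{equation}
For $f=0$, Eq.~(\ref{Ktot}) reduces to the relaxation loss of Ref.~\cite{PP}.

Table~\ref{tab2} evaluates these formulas with the resonance parameters of Ref.~\cite{Gross}. At the 850~G crossing we obtain $f=0.996$, so the FSS model misses almost the entire dimer population. Between the two resonances, $f$ exceeds $1/2$ for $B<862$~G. This matches the range $B\lesssim860$~G in which the FSS model was found to fail \cite{Li}.

\begin{table}[t]
\caption{\label{tab2}Equations (\ref{aB})--(\ref{f}), (\ref{KB}) and (\ref{fL}) for $^7$Li. H and L label the two zeros of Eq.~(\ref{aB}).}
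\begin{tabular}{lcccc}
\hline\hline
$B$ (G) & $a/a_0$ & $L/a_0$ & $f$ & $K_3^{\rm B}/K_3^{\rm B}({\rm H})$\\
\hline
656.15 (L) & 0 & 24 & 0.004 & $2\times10^{-5}$\\
847 & $-155$ & 304 & 0.97 & 8.4\\
850.06 (H) & 0 & 148 & 0.996 & 1\\
855 & 49 & 104 & 0.83 & 0.29\\
860 & 75 & 97 & 0.58 & 0.16\\
\hline\hline
\end{tabular}
\end{table}

We can now explain why $L_e'$ works. The spin-exchange rate is proportional to $fL^3$, the population of $v$. Near 850~G, $f\simeq1$, so this population is just what $L_e'^3$ measures. The recombination length defined by $K_3=328.2\,\hbar L_m^4/m$ \cite{Shotan,Li} then obeys
\begin{equation}
L_m\simeq L_e'\,(13.0\,\beta_v/L_e')^{1/4}.
\end{equation}
Three-body dynamics enters only under a fourth root. At 850~G, any $\beta_v$ between $5a_0$ and $23a_0$ gives $L_m=L_e'$ within 20\%. The measured rate $1.3(4)\times10^{-26}$~cm$^6$/s \cite{Shotan,Li} corresponds to $\beta_v=13(4)a_0$. If it is assigned entirely to channel B, then $|\tilde x|\simeq24a_0$. Both lengths are comparable to $r_{\rm vdW}=32.5a_0$, so the large rate requires no three-body resonance.

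\textit{Lower field zero-crossing and other spin states}---For any $i$ and $\mu$, and $a_{\rm bg}\neq0$, the zeros $k$ of Eq.~(\ref{aB}) satisfy the sum rule \cite{sm}
\begin{equation}
\sum_k(1-f_k)=1.\label{sum}
\end{equation}
At most one zero-crossing of a singlet level can therefore have $f<1/2$. At every other one, at least half of the dimer population is invisible to the FSS model.

For two crossings H and L, Eq.~(\ref{sum}) gives $f_{\rm L}=1-f_{\rm H}$, and Eq.~(\ref{f}) gives $L_{\rm H}^3/L_{\rm L}^3=f_{\rm H}/(1-f_{\rm H})$. For $f_{\rm H}\ge1/2$, Eqs.~(\ref{Ktot}) and (\ref{bb}) then bound the ratio of the leading-order rates,
\begin{equation}
\frac{K_3({\rm H})}{K_3({\rm L})}\ge\frac23\,\frac{f_{\rm H}}{1-f_{\rm H}}.\label{ratio}
\end{equation}
A crossing with $f$ close to one must have a partner at which channel B is suppressed and the total loss is much smaller. For $^7$Li the right-hand side is about 150. The values of Ref.~\cite{Li} give 320 at equal truncation, or 170 if their result with more partial waves is used at 850~G.

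The $^7$Li states $\mu=3/2$ and $\mu=-1/2$ have only the pair state $u$. They have $f=0$ and no analogue of channel B at leading order, and they obey Eq.~(\ref{Ktot}) with the same $\beta_u$. The spin changes in Table~\ref{tab1} still occur for them.

The numbers for $^7$Li are only semiquantitative. Although $\zeta/\gamma B=0.17$ at 850~G, one has $\eps\simeq0.8$ and $q_{\rm B}r_{\rm vdW}\simeq0.7$. Deep levels dominate the total rate as $\eps\to0$, whereas A and B carry more than half of it in $^7$Li \cite{Li}. The formula for channel A requires $|a|\ll\hbar^2/m\gamma\alpha_2\simeq47a_0$ and should not be used above about 855~G. Finally, Eq.~(\ref{aB}) puts the lower crossing at 656~G instead of 578~G. There $L<r_{\rm vdW}$, so the neglected terms are not small, and the comparison with Eq.~(\ref{ratio}) tests only the order of magnitude.

\textit{Conclusion}---We have obtained the state-to-state TBR rates around a singlet Feshbach level for weak hyperfine coupling, to all orders in the potentials and for any nuclear spin. In this limit, the spin-exchange pathway of $^7$Li, its correlation with $L_e'$ and the contrast between the two zero-crossings all follow from the nuclear-spin state of the closed-channel dimer. The weight $f$, which can be read off from $a(B)$, shows where the FSS model fails. The theory does not improve on the numerical precision of FMS calculations for $^7$Li. It adds parameter-free relations, Eqs.~(\ref{fL}) and (\ref{ratio}) and Table~\ref{tab1}, which such calculations can test by scaling down $\zeta$.

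\begin{thebibliography}{99}
\bibitem{Shotan} Z. Shotan, O. Machtey, S. Kokkelmans, and L. Khaykovich, Phys. Rev. Lett. \textbf{113}, 053202 (2014).
\bibitem{Wolf} J. Wolf \textit{et al.}, Science \textbf{358}, 921 (2017).
\bibitem{Haze22} S. Haze \textit{et al.}, Phys. Rev. Lett. \textbf{128}, 133401 (2022).
\bibitem{Secker} T. Secker, J.-L. Li, P. M. A. Mestrom, and S. J. J. M. F. Kokkelmans, Phys. Rev. A \textbf{103}, 022825 (2021).
\bibitem{Li} J.-L. Li, T. Secker, P. M. A. Mestrom, and S. J. J. M. F. Kokkelmans, Phys. Rev. Research \textbf{4}, 023103 (2022). Values are quoted from arXiv:2107.11269.
\bibitem{Kraats} J. van de Kraats, D. J. M. Ahmed-Braun, J.-L. Li, and S. J. J. M. F. Kokkelmans, Phys. Rev. Lett. \textbf{132}, 133402 (2024).
\bibitem{Hierarchy} J.-L. Li, P. S. Julienne, J. Hecker Denschlag, and J. P. D'Incao, arXiv:2407.18567.
\bibitem{Kersbergen1} P. J. P. Kersbergen, J. van de Kraats, D. J. M. Ahmed-Braun, and S. J. J. M. F. Kokkelmans, Phys. Rev. A \textbf{114}, 033324 (2026).
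\bibitem{Kersbergen2} P. J. P. Kersbergen, D. J. M. Ahmed-Braun, S. J. Morris, C. Eigen, and S. J. J. M. F. Kokkelmans, arXiv:2612.35820.
\bibitem{Haze25} S. Haze \textit{et al.}, Nat. Phys. \textbf{21}, 228 (2025).
\bibitem{Yurovsky} V. A. Yurovsky, A. Ben-Reuven, P. S. Julienne, and C. J. Williams, Phys. Rev. A \textbf{60}, R765 (1999).
\bibitem{Abeelen} F. A. van Abeelen and B. J. Verhaar, Phys. Rev. Lett. \textbf{83}, 1550 (1999).
\bibitem{PP} A. Pricoupenko and D. S. Petrov, Phys. Rev. A \textbf{100}, 042707 (2019).
\bibitem{Yudkin21} Y. Yudkin and L. Khaykovich, arXiv:2105.04394.
\bibitem{Yudkin23} Y. Yudkin, P. S. Julienne, and L. Khaykovich, Phys. Rev. A \textbf{107}, 053303 (2023).
\bibitem{Quack} M. Quack, Mol. Phys. \textbf{34}, 477 (1977).
\bibitem{Hu} M.-G. Hu \textit{et al.}, Nat. Chem. \textbf{13}, 435 (2021).
\bibitem{sm} See the Supplemental Material below.
\bibitem{Gross} N. Gross, Z. Shotan, O. Machtey, S. Kokkelmans, and L. Khaykovich, C. R. Phys. \textbf{12}, 4 (2011), arXiv:1009.0926.
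\bibitem{Chin} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. \textbf{82}, 1225 (2010).
\bibitem{BH} E. Braaten and H.-W. Hammer, Phys. Rep. \textbf{428}, 259 (2006).
\bibitem{BHL} E. Braaten, H.-W. Hammer, and G. P. Lepage, Phys. Rev. A \textbf{95}, 012708 (2017).
\bibitem{BS} M. Beneke and V. A. Smirnov, Nucl. Phys. B \textbf{522}, 321 (1998).
\bibitem{Petrov} D. S. Petrov, Phys. Rev. Lett. \textbf{93}, 143201 (2004).
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material: ``Analytic theory of spin-exchange recombination of three weakly interacting atoms''}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We set $\hbar=m=r_{\rm vdW}=1$, so that $\zeta=\eps$. The kinetic energy is $-\nabla_r^2-\frac34\nabla_\rho^2$, where $\mathbf r$ joins the atoms of a pair and $\boldsymbol\rho$ joins their center of mass to the third atom.

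\section{Closed-channel state of two atoms}

An atom with $m_s=-1/2$ and $m_i=\nu$ has energy
\begin{equation}
E_\nu=-\frac{\gamma B}{2}-\frac{\zeta\nu}{2}-\frac{\zeta^2c_\nu^2}{4\gamma B}+O(\eps^3),\qquad c_\nu^2=(i+\nu)(i-\nu+1).\label{Enu}
\end{equation}
The first-order term is linear in $\nu$ and the second-order term is convex. The channels $(\mu+k,\mu-k)$ therefore lie above the incoming one by $O(\eps^2)$, and there is no two-body spin-exchange loss.

We use the Feshbach projection method \cite{Chin}. Let $P$ project on the normalized singlet level $\phi$ with nuclear projection $2\mu-1$, and let $Q=1-P$. The hyperfine operator of the pair is
\begin{equation}
\tfrac{\zeta}{2}(\mathbf s_1+\mathbf s_2)\cdot(\mathbf i_1+\mathbf i_2)+\tfrac{\zeta}{2}(\mathbf s_1-\mathbf s_2)\cdot(\mathbf i_1-\mathbf i_2).
\end{equation}
It vanishes within the singlet $|S\rangle$, so $H_{PP}$ is a constant. Up to $O(\eps)$, the threshold state of $H_{QQ}$ is $\Psi_{\rm bg}=\phi_T(r)|{\downarrow\downarrow}\rangle|\mu\mu\rangle$, with $\phi_T\to1-a_T/r$. Its scattering length is $a_{\rm bg}=a_T+O(\eps)$. We have $(\mathbf s_1-\mathbf s_2)_+|{\downarrow\downarrow}\rangle=\sqrt2|S\rangle$ and $(\mathbf i_1-\mathbf i_2)_-|\mu\mu\rangle=-\sqrt2c_\mu u$. Hence
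\begin{equation}
H_{PQ}\Psi_{\rm bg}=Gu+O(\eps^2),\qquad G=-\frac{\zeta c_\mu}{2}\int\phi\,\phi_T\,d^3r.
\end{equation}
Eliminating the $Q$ space at the threshold energy $E=2E_\mu$ gives $\hat h\chi=-H_{PQ}\Psi_{\rm bg}$, where
\begin{equation}
\hat h=H_{PP}-E+H_{PQ}(E-H_{QQ})^{-1}H_{QP}=\gamma(B-\hat B)+O(\eps^3).
\end{equation}
The shift operator is of order $\eps^2$ by assumption (iii). It is Hermitian because no channel lies below the incoming one. The nearby closed channels have decay constants $O(\eps)$, so their nonanalytic contribution to it is $O(\eps^3)$. Thus $\hat B$ is a real symmetric matrix that is constant across the window. We denote its eigenvalues by $B_j$ and its eigenvectors by $|j\rangle$. To leading order,
\begin{equation}
\chi=-G\hat h^{-1}u,\qquad a=a_{\rm bg}+\frac{G}{4\pi}\langle u|\chi\rangle.\label{chi}
\end{equation}
This is Eq.~(\ref{aB}), with $\alpha=G^2/4\pi\gamma$ and $\alpha_j=\alpha|\langle j|u\rangle|^2$. From Eq.~(\ref{chi}),
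\begin{equation}
\frac{da}{dB}=\frac{\gamma G^2}{4\pi}\langle u|\hat h^{-2}|u\rangle=\frac{\gamma}{4\pi}\|\chi\|^2,\qquad
|\langle u|\chi\rangle|^2=\frac{4\pi}{\gamma\alpha}(a-a_{\rm bg})^2,
\end{equation}
which are Eqs.~(\ref{L}) and (\ref{f}). At collision energy $k^2$, $\hat h$ is replaced by $\hat h-k^2$, so that $-\tan\delta/k=a-L^3k^2+\dots$. Therefore $-R_ea^2/2=L^3[1+O(\eps)]$. Since $a^3=O(1)$ and $L^3\sim\eps^{-2}$, the same holds for $L_e'^3$.

For two resonances, put $y_j=1/(B-B_j)$. The identity
\begin{equation}
\alpha_1y_1^2+\alpha_2y_2^2-\frac{(\alpha_1y_1+\alpha_2y_2)^2}{\alpha}=\frac{\alpha_1\alpha_2}{\alpha}(y_1-y_2)^2
\end{equation}
gives Eq.~(\ref{fL}).

\section{Atom-dimer amplitudes without hyperfine coupling}

At $\zeta=0$ the Hamiltonian does not act on nuclear spins, and it conserves $S$ and $M_S$. First treat the atoms as distinguishable. Let $\Theta_3$ be the exact solution for positions and electronic spins whose incident part is $\phi(r_{12})|S_{12}\rangle|{\downarrow_3}\rangle$ at zero relative momentum. It has $S=1/2$ and lies below the breakup threshold of that sector. Put $\Theta_1=P_+\Theta_3$ and $\Theta_2=P_-\Theta_3$.

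In the arrangement $(12)3$, the scattered waves of $\Theta_3$, $\Theta_1$ and $\Theta_2$ in level $n$ are $-e^{iq_n\rho}/\rho$ times $\lambda_n$, $x_n$ and $x_n'$, respectively. The channel functions have squared norm $4\pi$ after integration over $\mathbf r$ and the direction of $\boldsymbol\rho$. They are eigenfunctions of the transposition $P_{12}$ of positions and electronic spins, with eigenvalue $\eta_n$. From $P_{12}\Theta_3=-\Theta_3$ and $P_{12}P_+=P_-P_{12}$ we get $P_{12}\Theta_1=-\Theta_2$. Therefore
\begin{equation}
\eta_n\lambda_n=-\lambda_n,\qquad x_n'=-\eta_nx_n.
\end{equation}
For a nuclear state $\xi$ that is antisymmetric in nuclei 1 and 2, the bosonic solution is $\Theta_3\,\xi+\Theta_1P_+\xi+\Theta_2P_-\xi$. Its outgoing amplitude is $\hat t_n\xi$, with $\hat t_n$ given by Eq.~(\ref{tn}).

Write $\{\nu,\nu'\}=|\nu\nu'\rangle+|\nu'\nu\rangle$. Expanding in product states gives
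\begin{align}
(P_++P_-)|[\nu_1,\nu_2];\nu_3\rangle&=|[\nu_2,\nu_3];\nu_1\rangle+|[\nu_3,\nu_1];\nu_2\rangle,\label{Pp}\\
(P_+-P_-)|[\nu_1,\nu_2];\nu_3\rangle&=\tfrac1{\sqrt2}\left(|\{\nu_3,\nu_1\};\nu_2\rangle-|\{\nu_3,\nu_2\};\nu_1\rangle\right).\label{Pm}
\end{align}
The operator $P_++P_-$ equals $2$ on totally antisymmetric states and $-1$ on states of mixed symmetry. The eigenvalues of $\hat a$ are therefore
\begin{equation}
a_{\rm as}=\lambda_0+2x_0,\qquad a_{\rm mx}=\lambda_0-x_0.
\end{equation}
The inward flux of the wave $(1-\hat a/\rho)\xi$ equals the outward flux in the deep levels, so
\begin{equation}
\frac{\hat a^\dagger-\hat a}{2i}=\sum_{n\ne0}q_n\hat t_n^\dagger\hat t_n.\label{opt}
\end{equation}
In particular, ${\rm Im}\,a_{\rm as}\le0$ and ${\rm Im}\,a_{\rm mx}\le0$.

\section{Expansion in the hyperfine coupling}

By assumption (iii), the only particles that can propagate with momenta $Q\ll1$ are the $m_s=-1/2$ atoms and the dimers $\phi$. All other states enter through contact vertices, including those that emit deep products \cite{BH,BHL}. The coefficients have regular expansions in $\eps$ and reproduce $a_T$ and $\hat t_n$ at $\eps=0$. The van der Waals tails do not contribute nonanalytic terms at the orders kept. The vertices without derivatives are listed below. Derivatives cost a further factor $Q^2$.

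\begin{center}
\begin{tabular}{lcccc}
\hline\hline
Vertex & Size & Dimensionless weight & at $Q\sim\eps^{1/2}$ & at $Q\sim\eps$\\
\hline
two atoms $\leftrightarrow$ dimer & $G\sim\eps$ & $GQ^{-1/2}$ & $\eps^{3/4}$ & $\eps^{1/2}$\\
two atoms $\to$ two atoms & $g_2\sim1$ & $g_2Q$ & $\eps^{1/2}$ & $\eps$\\
atom + dimer $\to$ atom + molecule & $g_{\rm ad}\sim1$ & $g_{\rm ad}Q$ & $\eps^{1/2}$ & $\eps$\\
three atoms $\leftrightarrow$ atom + molecule & $g'\lesssim1$ & $g'Q^{5/2}$ & $\eps^{5/4}$ & $\eps^{5/2}$\\
three atoms $\to$ three atoms & $g_3\lesssim1$ & $g_3Q^4$ & $\eps^{2}$ & $\eps^{4}$\\
\hline\hline
\end{tabular}
\end{center}

There are two low momentum scales. By Eq.~(\ref{Enu}), all accessible thresholds of three $m_s=-1/2$ atoms lie within $O(\eps^2)$ of the incoming energy. So do the atom-dimer thresholds with $\nu=\mu$. These states have $Q\sim\eps$. Atom-dimer states with $\nu\neq\mu$ have kinetic energy $\frac34q_\nu^2=\zeta(\nu-\mu)/2+O(\eps^2)$, which is Eq.~(\ref{q}), and so have $Q\sim\eps^{1/2}$.

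We treat the two regions in turn \cite{BS}. Power divergences are absorbed in the coefficients. By dimensional analysis, a diagram then contributes to a quantity of dimension $({\rm length})^D$ an amount $Q^{-D}$ times the product of its weights, up to logarithms.

\textit{Region $Q\sim\eps^{1/2}$.} This region corrects the vertices seen at the lower scale. It also supplies the vertices that emit dimers $\phi$ together with an atom $\nu>\mu$.
\begin{itemize}
\item For $g_{\rm ad}$ ($D=1$), a chain of $k$ atom-dimer vertices is of order $\eps^{(k-1)/2}$. We sum these chains below. Any other diagram passes through a three-atom state and needs two conversions. It is at most of order $\eps^{-1/2}\eps^{3/2}=\eps$.
\item For $g_2$ ($D=1$), the correction also needs two conversions and is $O(\eps)$.
\item For $g'$ ($D=5/2$), a connected diagram contains either $g'$, or $G$ and at least one more vertex. Its weight is at most $\eps^{5/4}$, so $g'$ remains $O(1)$.
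\item For $g_3$ ($D=4$), a connected diagram containing an atom-dimer state has weight at most $\eps^2$, so $g_3$ remains $O(1)$.
\end{itemize}
The two-body sector of the incoming pair contains no scale $\eps^{1/2}$, so $G$ and $\hat h$ are unchanged.

\textit{Region $Q\sim\eps$.} The recombination amplitude has $D=5/2$. Diagrams containing $g'$ or $g_3$ are therefore $O(1)$ or smaller. Every other diagram has an odd number of $G$ vertices and hence weight $\eps^{k+1/2}$ with integer $k$. Connectedness requires $k\ge1$. The diagrams with $k=1$ are of order $1/\eps$, and their vertex content is
\begin{equation}
G\,g_{\rm ad},\qquad g_2\,G,\qquad G^3.\label{lead}
\end{equation}
All remaining diagrams are $O(1)$, as is the effect of the $O(\eps)$ vertex corrections. This is the error term of Eq.~(\ref{main}).

\section{TBR amplitude and rate}

We normalize the incident three-atom wave to unity and evaluate the diagrams (\ref{lead}) in coordinate space.

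\textit{Atom-dimer collisions.} The vertex $G$ prepares an atom-dimer wave with constant amplitude $\xi_0=|\chi;\mu\rangle$. Outside the range of the forces, the full wave is
\begin{equation}
M(\rho)=\xi_0-\frac{e^{i\hat q\rho}}{\rho}\,t=(\xi_0-i\hat q\,t)-\frac t\rho+O(\rho).
\end{equation}
Wave numbers of order $\eps$ have been dropped from $\hat q$, which changes $t$ only by $O(1)$. Summing the chain of $g_{\rm ad}$ vertices is equivalent to matching $M$ to the threshold solution $(1-\hat a/\rho)\xi$. This requires
\begin{equation}
t=\hat a\xi,\qquad\xi=\xi_0-i\hat q\,t,\qquad\text{so that}\qquad\xi=(1+i\hat q\hat a)^{-1}\xi_0.\label{xi}
\end{equation}
The same threshold solution emits $\hat t_n\xi$ into level $n$. This is the first term of Eq.~(\ref{main}).

\textit{Pair collision followed by association.} The diagrams $g_2G$ and $G^3$ describe a pair that scatters with the full length $a$, after which one of its atoms binds to the third. A final dimer with $q\sim\eps$ requires a free atom with $\nu=\mu$, so the first collision must be elastic. At $r_{12}=0$, the pairs (13) and (23) each add $-a/\rho$ to the incident wave. The amplitude of dimer $j$ therefore obeys
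\begin{equation}
\left(-\tfrac34\nabla_\rho^2+h_j\right)M_j=-G\langle j|u\rangle\left(1-\frac{2a}{\rho}\right),\qquad h_j=\gamma(B-B_j).
\end{equation}
With $\frac34q_j^2=-h_j$, the regular outgoing solution is
\begin{equation}
M_j=\langle j|\chi\rangle\left[1-2a\,\frac{1-e^{iq_j\rho}}{\rho}\right].
\end{equation}
The coefficient of $-e^{iq_j\rho}/\rho$ is $-2a\langle j|\chi\rangle$. This is the second term of Eq.~(\ref{main}).

\textit{Rate.} There are three arrangements, and the relative velocity is $3q_d/2$. An amplitude $t_d$ thus carries the flux $J_d=3\cdot\frac32q_d\cdot4\pi|t_d|^2=18\pi q_d|t_d|^2$. A condensate has $J_dn^3/6$ events per unit volume and time, and a thermal gas has $3!$ times as many. Each event removes three atoms, so $K_3^d=6J_d$. This is Eq.~(\ref{K}).

Using $\xi_0=\xi+i\hat qt$ and Eq.~(\ref{opt}), we find
\begin{equation}
-{\rm Im}\langle\xi_0|t\rangle=\sum_{n\ne0}q_n\|\hat t_n\xi\|^2+\langle t|\,{\rm Re}\,\hat q\,|t\rangle.
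\end{equation}
The right-hand side counts every product except the dimers with $q_j\sim\eps$, whose rates are $O(1/\eps)$. Hence
\begin{equation}
K_3=-108\pi\,{\rm Im}\langle\xi_0|\hat a(1+i\hat q\hat a)^{-1}|\xi_0\rangle+O(\eps^{-1}).\label{Ksum}
\end{equation}

\textit{Checks.} For one dimer with $a_{\rm bg}=\hat a=0$, define $R^*=4\pi/G^2$. Then $\|\chi\|^2=4\pi R^*a^2$ and $q^2=4/(3R^*a)$, so $J=192\sqrt3\,\pi^2\sqrt{a^7R^*}$. This is the narrow-resonance limit of Ref.~\cite{Petrov}. For one dimer with relaxation constant $\alpha_{\rm r}=-6\pi\,{\rm Im}\,\hat a$, Eq.~(\ref{Ksum}) gives $\dot n=-\frac32\alpha_{\rm r}\|\chi\|^2n^3$ in a condensate, in agreement with Ref.~\cite{PP}.

\section{Spin distribution of deep products}

As $\eps\to0$, the amplitude into a deep level is $\hat t_n\xi_0$. Each component of $\chi$ has a different set of nuclear projections, so different components do not interfere in the sum over the spin states of the molecule. Equations (\ref{Pp}) and (\ref{Pm}) give the following squared amplitudes for a normalized component.

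\begin{center}
\begin{tabular}{llcc}
\hline\hline
Level & Component & Free atom has $\nu=\mu$ & Free atom has $\nu\ne\mu$\\
\hline
$\eta_n=-1$ & $u$ & $|\lambda_n-x_n|^2$ & $0$\\
$\eta_n=-1$ & any other & $|\lambda_n|^2$ & $2|x_n|^2$\\
$\eta_n=+1$ & $u$ & $|x_n|^2$ & $2|x_n|^2$\\
$\eta_n=+1$ & any other & $0$ & $2|x_n|^2$\\
\hline\hline
\end{tabular}
\end{center}

The two kinds of component have weights $1-f$ and $f$. For a triplet molecule the electronic state is $\sqrt{1/3}\,|T_0,{\downarrow}\rangle-\sqrt{2/3}\,|T_{-1},{\uparrow}\rangle$, so the free atom keeps $m_s=-1/2$ with probability $1/3$. Together these give Table~\ref{tab1}.

\section{Decay channels A and B}

For $i=3/2$ and $\mu=1/2$, write $\chi=\chi_uu+\chi_vv$, with $\chi_v^2=4\pi fL^3$. By Eq.~(\ref{Pp}), $|u;\frac12\rangle$ is an eigenvector of $\hat a$ with eigenvalue $a_{\rm mx}$. Its amplitude is $t_u=a_{\rm mx}\chi_u$. The remaining states that can be reached are
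\begin{equation}
e_v=|[\tfrac32,-\tfrac32];\tfrac12\rangle,\qquad e_{\rm B}=|[-\tfrac32,\tfrac12];\tfrac32\rangle,\qquad e_{\rm cl}=|[\tfrac12,\tfrac32];-\tfrac32\rangle.
\end{equation}
Their wave numbers are $0$, $q_{\rm B}$ and $i\sqrt2\,q_{\rm B}$. In this basis $\hat a_{kk'}=a_{\rm mx}\delta_{kk'}+x_0$. With $s=\sum_k\xi_k$, Eq.~(\ref{xi}) becomes
\begin{equation}
(1+iq_ka_{\rm mx})\,t_k=a_{\rm mx}\chi_v\delta_{kv}+x_0s,\qquad s=\chi_v-i\sum_kq_kt_k.
\end{equation}
The solution is $s=Z\chi_v$, $t_{\rm B}=\tilde x\chi_v$ and $t_v=(a_{\rm mx}+x_0Z)\chi_v$, where
\begin{equation}
Z=\left[1+\frac{iq_{\rm B}x_0}{1+iq_{\rm B}a_{\rm mx}}-\frac{\sqrt2q_{\rm B}x_0}{1-\sqrt2q_{\rm B}a_{\rm mx}}\right]^{-1},\qquad
\tilde x=\frac{x_0Z}{1+iq_{\rm B}a_{\rm mx}}.
\end{equation}
Inserting $t_{\rm B}$ in Eq.~(\ref{K}) gives Eq.~(\ref{KB}). Expanding in $q_{\rm B}$ with $a_{\rm mx}+x_0=\lambda_0$ gives Eq.~(\ref{xt}).

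For $B<B_j$, the rate into dimer $|j\rangle$ is
\begin{equation}
K_3^{(j)}=108\pi\sqrt{\tfrac43\gamma(B_j-B)}\;\Big|(a_{\rm mx}-2a)\langle j|\chi\rangle+x_0Z\chi_v\langle j|v\rangle\Big|^2+O(\eps^0).
\end{equation}
Channel A is $j=2$, and channel C of Ref.~\cite{Li} is $j=1$.

The four overlaps of Ref.~\cite{Li} can be identified by their spin labels. The overlap $\mathcal C_{\mathcal A_1\mathcal S_1}$ corresponds to the term $-2a$. The overlaps $\mathcal C_{\mathcal A_4\mathcal S_4}$ and $\mathcal C_{\mathcal B_3\mathcal S_3}$ are the single-exchange approximations to the terms in $\chi_u$ and $\chi_v$. The overlap $\mathcal C_{\mathcal B_1\mathcal S_2}$ passes through a three-atom state with $Q\sim\eps^{1/2}$ and belongs to the error term. This explains why $\mathcal C_{\mathcal B_3\mathcal S_3}$ was found to dominate channel B.

Equation (\ref{Ksum}) gives Eq.~(\ref{Ktot}), with
\begin{equation}
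\beta_u=-{\rm Im}\,a_{\rm mx},\qquad\beta_v=-{\rm Im}\,(a_{\rm mx}+x_0Z).
\end{equation}
As $\eps\to0$ we have $Z\to1$ and $a_{\rm mx}+x_0=(2a_{\rm mx}+a_{\rm as})/3$. Thus $\beta_v\to\frac23\beta_u-\frac13{\rm Im}\,a_{\rm as}\ge\frac23\beta_u$, which is Eq.~(\ref{bb}).

\section{Sum rule for the zero-crossings}

Let Eq.~(\ref{aB}) have $N$ distinct poles, and let $a_{\rm bg}\ne0$. The function increases between its poles. It therefore has $N$ simple real zeros $B_k^0$, one between each pair of neighboring poles and one outside them. Writing $a_k'$ for the slopes at the zeros,
\begin{equation}
\frac1{a(B)}=\frac1{a_{\rm bg}}+\sum_k\frac{1}{a_k'(B-B_k^0)}.
\end{equation}
Comparing the $1/B$ terms at large $B$ gives $\sum_k1/a_k'=\alpha/a_{\rm bg}^2$. By Eq.~(\ref{f}), $1-f_k=a_{\rm bg}^2/\alpha a_k'$, and Eq.~(\ref{sum}) follows.

For $N=2$, put $f=f_{\rm H}\ge1/2$ and suppose that the $\eps^{-2}$ term of $K_3$ does not vanish. Then
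\begin{equation}
\frac{K_3({\rm H})}{K_3({\rm L})}\to\frac f{1-f}\cdot\frac{(1-f)\beta_u+f\beta_v}{f\beta_u+(1-f)\beta_v}.
\end{equation}
In the last fraction, the numerator minus $2/3$ of the denominator is
\begin{equation}
\left(1-\tfrac53f\right)\beta_u+\left(\tfrac53f-\tfrac23\right)\beta_v\ge\tfrac59(1-f)\beta_u\ge0,
\end{equation}
where we used Eq.~(\ref{bb}). This proves Eq.~(\ref{ratio}).

\section{Parameters for $^7$Li}

Reference \cite{Gross} gives $a=a_{\rm bg}\prod_j[1-\Delta_j/(B-B_j)]$, with $a_{\rm bg}=-18.24a_0$, $\Delta_1=4.518$~G and $\Delta_2=-237.8$~G (its Table~II). We use the combined-fit positions $B_1=845.54$~G and $B_2=893.95$~G (its Table~III). Partial fractions give $\alpha_1=322.4\,a_0$G and $\alpha_2=3932.7\,a_0$G. The slopes at the two zeros are $17.84\,a_0$/G and $0.0785\,a_0$/G, so $1-f_{\rm H}=0.00438$ and $f_{\rm H}/(1-f_{\rm H})=227$.

The fitted $a_{\rm bg}$ differs from $a_T=-26.87a_0$ \cite{Gross}, which indicates the size of the higher orders. Using $a_T$ in the numerator of Eq.~(\ref{f}) would give $f_{\rm H}=0.990$ and would lower the bound (\ref{ratio}) to about 70.

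We also use $\gamma/h=2.80$~MHz/G, $\zeta/h=402$~MHz and $\hbar/m=9.05\times10^{-5}$~cm$^2$/s. These give $\hbar^2/m\gamma=1.84\times10^5\,a_0^2$G and $1/q_{\rm B}=44a_0$. All theoretical numbers not quoted from other work are direct evaluations of the formulas above.

\end{document}
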